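\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\w}{\varpi}
\newcommand{\tos}{\xrightarrow{\,*\,}}
\newcommand{\cadlag}{c\`adl\`ag}

\title[Weak equilibria under asymmetric information: a short proof]{A short existence proof for weak mean-field equilibria under asymmetric information}
\author{Claude}
\date{Autonomous unpublished manuscript}

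\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cecchin, Fischer, Fontana and Lanaro on the existence of weak lifted equilibria in a mean-field market with informed and standard agents. We treat the price and the two adjoint processes as one unknown, subject to three conditional expectation identities of the same form. When the noise is quantized, Brouwer's theorem solves these identities on a finite-dimensional cube. An elementary inequality for submartingales then allows us to pass to the limit. The proof needs no solvability or stability theory for forward-backward equations, no tightness criterion on path space and no convergence of control problems. It also dispenses with the Lipschitz condition on the marginal costs.
\end{abstract}

\maketitle

\section{Introduction}

In a market with many small traders, the price adjusts until their optimal trading rates balance. Mean-field game theory \cite{HMC,LL} turns this requirement into an equation for a few typical agents. In the model of Fujii and Takahashi \cite{FT}, the price is minus the conditional expectation, given the common information, of the adjoint process of a typical trader. Cecchin, Fischer, Fontana and Lanaro \cite{CFFL} study a market with two populations, only one of which observes a stochastic factor entering its costs. Their price equation conditions on the common noise and on the history of the price itself. Their main result, \cite[Theorem 3.4]{CFFL}, is that a \emph{weak lifted} equilibrium exists, with no monotonicity in the price, no nondegeneracy of the noise and no restriction on the horizon. Here ``weak'' means that the probability space is part of the solution, and ``lifted'' means that each agent's filtration includes her adjoint process.

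The proof in \cite{CFFL}, which is the only one we know of, adapts the construction of weak equilibria with common noise in \cite{CDL} and \cite[Chapter 3]{CD}. Its fixed point map acts on the price alone, so each evaluation requires solving two coupled forward-backward stochastic differential equations (FBSDEs) in a random environment. A Lipschitz bound for the decoupling field is needed to define the map, and an FBSDE stability theorem is needed to show that it is continuous. Schauder's theorem then gives discretized equilibria, which are tight in the Meyer--Zheng topology. Finally, the limits of the adjoint processes are identified by proving that the limiting controls are optimal and applying the maximum principle again.

We keep from \cite{CDL,CD,CFFL} the plan of quantizing the noise and taking a limit in law. The lifting, the uniform bound on the adjoint processes and the use of test functions for the price equation all come from \cite{CFFL}. Constructing weak solutions of a backward equation in conditional expectation form, in a filtration enlarged by the solution, goes back to Buckdahn, Engelbert and R\u{a}\c{s}canu \cite{BER}; see also \cite{BR}, and \cite{AM,MZZ} for weak solutions of FBSDEs. A fixed point problem for the adjoint process on a given filtration is studied in \cite{Key}, under monotonicity and Lipschitz conditions. Our compactness statement is a bounded special case of the results of Meyer and Zheng \cite{MZ}, which we prove directly, in the manner of Helly's selection theorem.

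\subsection*{Main contributions and outline of the paper}

In \S\ref{sec:model}, we describe the model and state the existence result, Theorem \ref{thm:main}. Its hypotheses are weaker than those of \cite{CFFL}: the marginal costs need not be Lipschitz in the state, no coefficient need be continuous in time, and the initial positions need only two moments. One independence clause in the definition of \cite{CFFL} can be impossible to satisfy if it is read literally. Remark \ref{rem:indep} gives an example and explains the reading we use.

Section \ref{sec:construction} contains the proof. The main simplification is that \emph{we never solve an agent's problem for a given price}. We quantize all the noises, including the idiosyncratic ones, and look for the price and the adjoint processes simultaneously. The states are then explicit integrals, and the fixed point map is an explicit self-map of a cube. In the limit, one lemma on conditional expectations gives the Brownian property of the noise, both backward equations and the price equation. Optimality is checked only once, at the end. Two routine verifications are written out in the appendices. No result of \cite{CFFL} or \cite{CD} is used.

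\subsection*{Notation and classical tools}

Processes are indexed by $[0,T]$, and a random variable is identified with a constant process. We write $\F^V=(\cF^V_t)_{t\in[0,T]}$ for the complete right-continuous filtration generated by $V$. The space $\mathbb S^2(\F)$ consists of the adapted \cadlag{} processes with square integrable supremum, and $\mathbb H^2(\F)$ of the progressively measurable elements of $L^2(dt\otimes\PP)$. We set
\[
D_n:=\{jT2^{-n}:0\le j\le 2^n\},\qquad D:=\bigcup_n D_n,\qquad \tau_n(t):=\max\big(D_n\cap[0,t]\big).
\]
For processes on one probability space, $V^n\tos V$ means that $V^n_t\to V_t$ in probability for $t=T$ and for all but countably many $t<T$.

Besides Brouwer's theorem and the It\^o isometry, we use three classical facts; see \cite{Kal} for the first two and \cite[\S IV.3]{Pro} for the third.
\begin{itemize}
\item (Prokhorov, Skorokhod) If a sequence of random elements of $\R^{\mathbb N}$ is tight in each coordinate, then a subsequence has copies, defined on one probability space, that converge almost surely.
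\item (Doob) Almost every path of a bounded submartingale indexed by $D$ has one-sided limits along $D$ at all points, and its right limits form a \cadlag{} path.
\item (Kunita--Watanabe) Let $\F$ be complete and right-continuous, and let $w$ be a multidimensional $\F$-Brownian motion. Every square integrable \cadlag{} martingale $N$ can be written uniquely as $N_0+\int Z\,dw+M$, where $Z\in\mathbb H^2(\F)$ and $M$ is a square integrable martingale, null at $0$ and strongly orthogonal to $w$.
\end{itemize}

\section{The mean-field model}\label{sec:model}

\subsection{The optimization problems of the typical agents}

The index $p\in\{I,S\}$ distinguishes the informed agent from the standard one. Agent $p$ has initial position $\xi^p$ and idiosyncratic noise $W^p$. Both agents see the common noise $B$, and the informed agent also sees a factor $C$. The law of
\[
U:=(\xi^I,\xi^S,B,W^I,W^S,C)
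\]
is prescribed and satisfies the following conditions.

\begin{assumption}\label{ass:noise}
The five elements $(B,C)$, $\xi^I$, $W^I$, $\xi^S$, $W^S$ are independent. The variables $\xi^I,\xi^S$ are square integrable, $W^I,W^S$ are Brownian motions, $B$ is an $\F^{B,C}$-Brownian motion, and $C\in\mathbb S^2(\F^{B,C})$.
\end{assumption}

These conditions are part of the standing hypotheses of \cite[\S 2]{CFFL}. They imply that $\beta:=(B,W^I,W^S)$ is an $\F^U$-Brownian motion.

Given a price process $\w$, put $\chi^I:=(\w,C)$ and $\chi^S:=\w$. If agent $p$ trades at rate $\alpha$, her position is
\begin{equation}\label{eq:state}
X^p_t=\xi^p+\int_0^t\big(\alpha_s+l^p(s,\w_s)\big)ds+\int_0^t\sigma^{p,0}(s,\w_s)\,dB_s+\int_0^t\sigma^p(s,\w_s)\,dW^p_s .
\end{equation}
For a constant $\Lambda^p>0$, with inverse $\bar\Lambda^p$, she minimizes
\[
J^p(\alpha):=\E\bigg[\int_0^T\Big(\w_t\alpha_t+\tfrac12\Lambda^p\alpha_t^2+\bar f^p(t,X^p_t,\chi^p_t)\Big)dt+g^p(X^p_T,\chi^p_T)\bigg].
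\]
Our conditions on the coefficients are implied by \cite[Assumption 2.3]{CFFL}.

\begin{assumption}\label{ass:coeff}
All coefficients are Borel functions. For some $L>0$ and for $p=I,S$:
\begin{enumerate}
\item $l^p$, $\sigma^{p,0}$, $\sigma^p$ are continuous in $\w$ and bounded in absolute value by $L(1+|\w|)$;
\item $\bar f^p$, $g^p$ are convex and differentiable in $x$, and bounded in absolute value by $L(1+|x|+|\chi|^2)$;
\item $\partial_x\bar f^p$, $\partial_xg^p$ are continuous in $(x,\chi)$ and bounded in absolute value by $L$.
\end{enumerate}
\end{assumption}

\subsection{The FBSDE of a typical agent}

Let $\F^p$ be a complete right-continuous filtration such that $\xi^p$ is $\cF^p_0$-measurable, $(B,W^p)$ is an $\F^p$-Brownian motion and $\chi^p\in\mathbb S^2(\F^p)$. The maximum principle leads to the system
\begin{equation}\label{eq:FBSDE}
\begin{cases}
X^p\text{ is given by \eqref{eq:state} with }\alpha=\hat\alpha^p:=-\bar\Lambda^p(Y^p+\w),\\
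dY^p_t=-\partial_x\bar f^p(t,X^p_t,\chi^p_t)\,dt+Z^{p,0}_t\,dB_t+Z^p_t\,dW^p_t+dM^p_t,\\
Y^p_T=\partial_xg^p(X^p_T,\chi^p_T).
\end{cases}
\end{equation}
In a solution, $X^p,Y^p,M^p\in\mathbb S^2(\F^p)$ and $Z^{p,0},Z^p\in\mathbb H^2(\F^p)$, and $M^p$ is a martingale, null at $0$ and strongly orthogonal to $(B,W^p)$. We call $Y^p$ the adjoint process.

For \emph{any} $Y^p\in\mathbb S^2(\F^p)$, the first line of \eqref{eq:FBSDE} defines $X^p$ explicitly, and we can set
\begin{equation}\label{eq:Gamma}
\Gamma^p_t:=\partial_xg^p(X^p_T,\chi^p_T)+\int_t^T\partial_x\bar f^p(s,X^p_s,\chi^p_s)\,ds .
\end{equation}
The following standard verification result is proved in Appendix \ref{app:A}. It does not assert that \eqref{eq:FBSDE} is solvable.

\begin{proposition}\label{prop:verif}
A process $Y^p\in\mathbb S^2(\F^p)$ is the adjoint process of a solution to \eqref{eq:FBSDE} if and only if $Y^p_t=\E[\Gamma^p_t\mid\cF^p_t]$ for every $t$. In that case the solution is unique, and $\hat\alpha^p$ is the unique minimizer of $J^p$ over $\mathbb H^2(\F^p)$.
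\end{proposition}

\subsection{Definition of equilibrium and main result}

Let $n_I$ and $n_S=1-n_I$ be the proportions of the two populations, and define the weights
\[
a_p:=\frac{n_p\bar\Lambda^p}{n_I\bar\Lambda^I+n_S\bar\Lambda^S},\qquad p=I,S.
\]

\begin{defin}[{\cite[Definition 3.3]{CFFL}}]\label{def:eq}
A \emph{weak lifted mean-field equilibrium} is a space $(\Omega,\cF,\PP,\F)$ carrying a noise $U$ with the prescribed law and \cadlag{} processes $\w,\bar Y^I,\bar Y^S$, such that the following hold for $p=I,S$.
\begin{enumerate}
\item $\F=\F^I\vee\F^S$, where $\F^p:=\F^{\theta^p}$ and $\theta^p:=(\xi^p,(B,W^p),(\chi^p,\bar Y^p))$.
\item The setup of agent $p$ is admissible. That is, $\xi^p$ is $\cF^p_0$-measurable and independent of $(B,W^p,\chi^p)$; the pair $(B,W^p)$ is an $\F^p$-Brownian motion; $\chi^p,\bar Y^p\in\mathbb S^2(\F^p)$; and $\theta^p$ is compatible with $\F^p$, meaning that $\F^{\theta^p}$-martingales are $\F^p$-martingales.
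\item System \eqref{eq:FBSDE} has a unique solution in $\F^p$, and the adjoint processes satisfy
\begin{equation}\label{eq:price}
\w_t=-\E\big[a_IY^I_t+a_SY^S_t\bigm|\cF^{\w,B}_t\big],\qquad t\in[0,T].
\end{equation}
\item $\bar Y^p$ and $Y^p$ are indistinguishable.
\end{enumerate}
\end{defin}

It is enough to check \eqref{eq:price} almost surely for each fixed $t$, since $\w$ is then the \cadlag{} version of the right-hand side.

\begin{remark}[On the independence clause]\label{rem:indep}
In \cite{CFFL}, condition (2) is expressed by applying a general notion of admissibility to the lifted environment $(\chi^p,\bar Y^p)$. Read literally, this would also require $\xi^p$ to be independent of $\bar Y^p$. For deterministic $\xi^p$ the two readings agree. For random $\xi^p$ the extra requirement is not established in \cite{CFFL}, and it would make the existence theorem false.

To see this, take $T=\Lambda^p=1$ and $g^p=\sqrt{1+x^2}$, let $C$ and all other coefficients vanish, and let $\xi^p=\pm3$ with equal probabilities. All hypotheses of \cite{CFFL} hold. Condition (3) forces $|Y^p|\le1$ and $|\w|\le1$, hence $|X^p_T-\xi^p|\le2$. By (4), we get $\xi^p=3\operatorname{sign}(\bar Y^p_T)$. The independence clause must therefore refer to $(B,W^p,\chi^p)$, as it does above.
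\end{remark}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:noise} and \ref{ass:coeff} hold. Then a weak lifted mean-field equilibrium exists. It can be chosen so that $(B,W^I,W^S)$ is an $\F$-Brownian motion and the five elements $(B,C,\w)$, $\xi^I$, $W^I$, $\xi^S$, $W^S$ are independent.
\end{theorem}

\section{Construction of the equilibrium}\label{sec:construction}

We first give the three equations a common form. The price receives the index $0$: we write $Y^0:=\w$ and $Y:=(Y^0,Y^I,Y^S)$, and $k$ ranges over $\{0,I,S\}$. Put
\[
U^0:=B,\qquad U^I:=(\xi^I,B,W^I,C),\qquad U^S:=(\xi^S,B,W^S),\qquad K:=L(1+T).
\]
A \emph{candidate} is a \cadlag{} pair $(U,Y)$ such that $U$ has the prescribed law, $Y$ takes values in $[-K,K]^3$, and $\beta$ is an $\F^{U,Y}$-Brownian motion. The last condition is automatic if $Y$ is $\F^U$-adapted.

For a candidate, define $X^p$ by the first line of \eqref{eq:FBSDE} and $\Gamma^p$ by \eqref{eq:Gamma}, and set $\Gamma^0:=-a_I\Gamma^I-a_S\Gamma^S$. Since $a_I+a_S=1$, Assumption \ref{ass:coeff}(3) gives
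\begin{equation}\label{eq:bounds}
|\Gamma^k_t|\le K,\qquad|\Gamma^k_t-\Gamma^k_s|\le L|t-s|.
\end{equation}
Let $\F^k:=\F^{U^k,Y^0,Y^k}$. Then $\F^0=\F^{\w,B}$, while $\F^I$ and $\F^S$ are the filtrations of Definition \ref{def:eq} with $\bar Y^p=Y^p$. Our goal is a candidate such that
\begin{equation}\label{eq:goal}
Y^k_t=\E[\Gamma^k_t\mid\cF^k_t],\qquad t\in[0,T],\quad k=0,I,S.
\end{equation}

Apart from \eqref{eq:bounds}, the construction uses only the following properties of $\Gamma=(\Gamma^0,\Gamma^I,\Gamma^S)$. They follow from bounded convergence and the It\^o isometry; see Appendix \ref{app:B}.

\begin{lemma}\label{lem:cont}
\textup{(i)} The law of a candidate $(U,Y)$ determines the law of $(U,Y,\Gamma)$.

\textup{(ii)} If $(U^n,Y^n)$ and $(U,Y)$ are candidates and $(U^n,Y^n)\tos(U,Y)$, then the associated processes satisfy $\E[\sup_t|\Gamma^n_t-\Gamma_t|]\to0$.
\end{lemma}

There are three steps.
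\begin{enumerate}
\item In \S\ref{sec:discrete}, we solve \eqref{eq:goal} with finite $\sigma$-fields in place of $\cF^k_t$.
\item In \S\ref{sec:limit}, we extract a limit of these solutions.
\item In \S\ref{sec:consistency}, we show that the limit is a candidate satisfying \eqref{eq:goal}.
\end{enumerate}

\subsection{The discretized problem}\label{sec:discrete}

Let $q_n(x)$ be $2^{-n}\lfloor2^nx\rfloor$ truncated to $[-n,n]$, and apply $q_n$ to vectors componentwise. It takes finitely many values, and $q_n(x_n)\to x$ whenever $x_n\to x$. For a process $V$, put $(Q_nV)_t:=q_n(V_{\tau_n(t)})$. On any space carrying $U$, define filtrations $\G^{k,n}$ by
\[
\cG^{k,n}_t:=\sigma\big((Q_nU^k)_s:s\le t\big).
\]
These $\sigma$-fields are finite, and $\cG^{0,n}_t\subseteq\cG^{k,n}_t=\cG^{k,n}_{\tau_n(t)}\subseteq\cF^U_t$.

\begin{proposition}\label{prop:discrete}
For each $n$ there is a candidate $(U,Y^n)$ such that
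\begin{equation}\label{eq:discrete}
Y^{k,n}_t=\E\big[\Gamma^{k,n}_{\tau_n(t)}\bigm|\cG^{k,n}_t\big],\qquad t\in[0,T],\quad k=0,I,S.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of $[-K,K]^3$-valued processes $Y$ such that $Y_t=Y_{\tau_n(t)}$ and each $Y^k$ is $\G^{k,n}$-adapted. Modulo null sets, $\mathcal K$ is a finite-dimensional cube, with one coordinate for each $k$, each $t\in D_n$ and each non-null atom $A$ of $\cG^{k,n}_t$. For $Y\in\mathcal K$ the pair $(U,Y)$ is a candidate, so we may define
\[
\Phi(Y)^k_t:=\E\big[\Gamma^k_{\tau_n(t)}\bigm|\cG^{k,n}_t\big].
\]
The coordinates of $\Phi(Y)$ are the numbers $\E[\Gamma^k_t\mathbf 1_A]/\PP(A)$. They lie in $[-K,K]$ by \eqref{eq:bounds}, and they depend continuously on $Y$ by Lemma \ref{lem:cont}(ii). By Brouwer's theorem, $\Phi$ has a fixed point.
\end{proof}

\subsection{Convergence of the discretized equilibria}\label{sec:limit}

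\begin{proposition}\label{prop:limit}
Along a subsequence, the candidates of Proposition \ref{prop:discrete} have copies $(U^n,Y^n)$ on one complete probability space such that
\[
U^n\tos U,\qquad Q_nU^n\tos U,\qquad Y^n\tos Y.
\]
Here $(U,Y)$ is \cadlag, $U$ has the prescribed law, and $Y$ takes values in $[-K,K]^3$.
\end{proposition}

\begin{proof}
Restrict the candidates to the countable set $D$. Each coordinate is tight, because $Y^n$ is uniformly bounded and the law of the noise is fixed. Along a subsequence, we may thus choose copies such that $(U^n_t,Y^n_t)$ converges almost surely for all $t\in D$. The family $(U^n_t)_{t\in D}$ and its limit both have the law of the restricted noise, so they extend to \cadlag{} processes $U^n$ and $U$ with the prescribed law. Extend $Y^n$ by $Y^n_t:=Y^n_{\tau_n(t)}$. By Lemma \ref{lem:cont}(i), identity \eqref{eq:discrete} holds for the copies, with $\G^{k,n}$ now generated by $Q_nU^{k,n}$.

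\emph{The noise.} For $t<u\in D$, write
\[
U^n_t-U_t=(U^n_t-U^n_u)+(U^n_u-U_u)+(U_u-U_t).
\]
The middle term tends to $0$ as $n\to\infty$. The other two have laws that do not depend on $n$, and they tend to $0$ in probability as $u\downarrow t$. Since $T\in D$, this gives $U^n\tos U$. Next, $(Q_nU^n)_t-U^n_t$ has the law of $(Q_nU)_t-U_t$. The latter tends to $0$ almost surely if $t=T$ or if $U$ is almost surely continuous at $t$. A \cadlag{} process has at most countably many fixed times of discontinuity, so $Q_nU^n\tos U$.

\emph{The price and the adjoint processes.} Fix $k$. By \eqref{eq:discrete} and \eqref{eq:bounds}, for $t\le u$,
\[
\E\big[Y^{k,n}_u-Y^{k,n}_t\bigm|\cG^{k,n}_t\big]=\E\big[\Gamma^{k,n}_{\tau_n(u)}-\Gamma^{k,n}_{\tau_n(t)}\bigm|\cG^{k,n}_t\big]\ge-L\big(\tau_n(u)-\tau_n(t)\big).
\]
Hence $N^n_t:=Y^{k,n}_t+K+L\tau_n(t)$ is a submartingale with values in $[0,3K]$. In particular $\E[N^n_t(N^n_u-N^n_t)]\ge0$, which is equivalent to
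\begin{equation}\label{eq:submart}
\E\big[|N^n_u-N^n_t|^2\big]\le v_n(u)-v_n(t),\qquad\text{where }v_n(t):=\E\big[|N^n_t|^2\big].
\end{equation}
This also shows that $v_n$ is nondecreasing.

For $t\in D$, let $\nu_t:=\lim_nN^n_t$ and $v(t):=\lim_nv_n(t)=\E[\nu_t^2]$. For $s_1,\dots,s_j\le t\le u$ in $D$ and bounded continuous $h\ge0$, the inequality $\E[h(N^n_{s_1},\dots,N^n_{s_j})(N^n_u-N^n_t)]\ge0$ passes to the limit. Thus $\nu$ is a bounded submartingale in its own filtration. By Doob's theorem, we obtain a \cadlag{} process $N$ by setting $N_t:=\nu_{t+}$ for $t<T$ and $N_T:=\nu_T$.

Let $r<t<u$ with $r,u\in D$. By \eqref{eq:submart} and $v_n(t)\ge v_n(r)$,
\[
\limsup_n\|N^n_t-N_t\|_{L^2}\le\big(v(u)-v(r)\big)^{1/2}+\|\nu_u-N_t\|_{L^2}.
\]
As $r\uparrow t$ and $u\downarrow t$, the right-hand side tends to $(v(t+)-v(t-))^{1/2}$. Since $v$ is monotone, this is zero for all but countably many $t$. Also $N^n_T\to N_T$ by definition. Therefore $Y^{k,n}\tos Y^k$, where $Y^k_t:=N_t-K-Lt\in[-K,K]$.
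\end{proof}

\subsection{Admissibility and consistency in the limit}\label{sec:consistency}

All the conditions that involve a filtration follow from the next lemma.

\begin{lemma}\label{lem:cond}
Let $V^n,V$ be $\R^d$-valued processes, and let $R^n,R$ be uniformly bounded real processes. Suppose that $(V,R)$ is right-continuous and $(V^n,R^n)\tos(V,R)$. If $\E[R^n_t\mid V^n_s,\,s\le t]=0$ for all $n$ and $t$, then $\E[R_t\mid\cF^V_t]=0$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\TT$ be the set of times at which convergence holds. It is dense and contains $T$. Take $u\in\TT$, times $s_1,\dots,s_j\in\TT\cap[0,u]$ and a bounded continuous function $h$. By bounded convergence,
\[
\E\big[R_u\,h(V_{s_1},\dots,V_{s_j})\big]=\lim_n\E\big[R^n_u\,h(V^n_{s_1},\dots,V^n_{s_j})\big]=0.
\]
By right-continuity, the variables $V_s$ with $s\in\TT\cap[0,u]$ generate $\sigma(V_s:s\le u)$. The monotone class theorem gives $\E[R_u\mid V_s,\,s\le u]=0$. For $u=T$, this is the claim at time $T$. If $t<T$ and $A\in\cF^V_t$, it shows that $\E[R_u\mathbf 1_A]=0$ for all $u\in\TT\cap(t,T]$. Letting $u\downarrow t$, we get $\E[R_t\mathbf 1_A]=0$.
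\end{proof}

\begin{proposition}\label{prop:consistency}
The limit $(U,Y)$ of Proposition \ref{prop:limit} is a candidate and satisfies \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Fix $u\in[0,T]$ and a bounded continuous function $\varphi$ on $\R^3$. Since $(U^n,Y^n)$ is a candidate, Lemma \ref{lem:cond} applies to
\[
V^n:=(U^n,Y^n),\qquad R^n_t:=\varphi(\beta^n_{u\vee t}-\beta^n_t)-\E\big[\varphi(\beta_{u\vee t}-\beta_t)\big],
\]
at least for $u\in D$, where we know that $\beta^n_u\to\beta_u$. It shows that $\beta_u-\beta_t$ is independent of $\cF^{U,Y}_t$ for $t\le u\in D$. By continuity of $\beta$, the same holds for all $u\ge t$. Hence $(U,Y)$ is a candidate.

Now fix $k$ and take
\[
V^n:=(Q_nU^{k,n},Y^{0,n},Y^{k,n}),\qquad R^n_t:=Y^{k,n}_t-\Gamma^{k,n}_{\tau_n(t)}.
\]
Both $Y^{0,n}$ and $Y^{k,n}$ are adapted to $\G^{k,n}$, so the natural filtration of $V^n$ is $\G^{k,n}$, up to null sets. Thus \eqref{eq:discrete} says that $\E[R^n_t\mid V^n_s,\,s\le t]=0$. By Proposition \ref{prop:limit}, Lemma \ref{lem:cont}(ii) and \eqref{eq:bounds},
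\[
V^n\tos(U^k,Y^0,Y^k),\qquad R^n\tos Y^k-\Gamma^k.
\]
Lemma \ref{lem:cond} gives $\E[Y^k_t-\Gamma^k_t\mid\cF^k_t]=0$ for every $t$. Since $Y^k_t$ is $\cF^k_t$-measurable, this is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the candidate $(U,Y)$ of Proposition \ref{prop:consistency}. Set $\w:=Y^0$, $\bar Y^p:=Y^p$ and $\F:=\F^I\vee\F^S$. Then condition (1) of Definition \ref{def:eq} holds.

Since $Y^{0,n}$ is a function of $B^n$, the five elements $(B^n,C^n,Y^{0,n})$, $\xi^{I,n}$, $W^{I,n}$, $\xi^{S,n}$, $W^{S,n}$ are independent. Independence passes to the limit for finite-dimensional distributions on a dense set of times containing $T$, and then to all times by right-continuity. This proves the independence statement of the theorem. The process $\beta$ is a Brownian motion for $\F^{U,Y}$, hence for $\F$, and likewise $(B,W^p)$ is one for $\F^p$. The processes $\w$ and $Y^p$ are bounded, $C\in\mathbb S^2(\F^I)$, and compatibility holds because $\F^p=\F^{\theta^p}$. This gives (2).

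The integrands defining $X^p$ are $\F^p$-progressively measurable, so $X^p$ and $\Gamma^p$ are the same whether computed in $\F^p$ or in $\F^{U,Y}$. By \eqref{eq:goal} for $k=p$ and Proposition \ref{prop:verif}, system \eqref{eq:FBSDE} has a unique solution in $\F^p$, and its adjoint process is $\bar Y^p$. This gives (4) and the first part of (3). Finally, $\cF^{\w,B}_t=\cF^0_t\subseteq\cF^p_t$, so \eqref{eq:goal} and the tower property yield
\[
\w_t=-\E\big[a_I\Gamma^I_t+a_S\Gamma^S_t\bigm|\cF^0_t\big]=-\E\big[a_IY^I_t+a_SY^S_t\bigm|\cF^{\w,B}_t\big],\qquad t\in[0,T].\qedhere
\]
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:verif}}\label{app:A}

We omit the index $p$. If $Y$ is the adjoint process of a solution, integrating the backward equation over $(t,T]$ and conditioning gives $Y_t=\E[\Gamma_t\mid\cF_t]$. Conversely, suppose that this identity holds for all $t$. Then $Y_T=\Gamma_T=\partial_xg(X_T,\chi_T)$, and
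\[
Y_t+\int_0^t\partial_x\bar f(s,X_s,\chi_s)\,ds=\E[\Gamma_0\mid\cF_t]
\]
is a bounded \cadlag{} martingale. Its Kunita--Watanabe decomposition with respect to $(B,W)$ provides $(Z^0,Z,M)$. Since $X\in\mathbb S^2(\F)$ by Assumption \ref{ass:coeff}(1) and Doob's inequality, we have a solution.

For optimality we use the usual convexity argument. Let $\alpha=\hat\alpha+\delta$ with $\delta\in\mathbb H^2(\F)$. The corresponding state is $X_t+\int_0^t\delta_s\,ds$. By Assumption \ref{ass:coeff}(2) both costs are finite, and convexity and Fubini's theorem give
\[
J(\alpha)-J(\hat\alpha)\ge\E\int_0^T(\w_t+\Lambda\hat\alpha_t+\Gamma_t)\,\delta_t\,dt+\frac\Lambda2\,\E\int_0^T\delta_t^2\,dt .
\]
The first term on the right equals $\E\int_0^T(\Gamma_t-Y_t)\delta_t\,dt=0$. Hence $\hat\alpha$ is the unique minimizer.

Two solutions of \eqref{eq:FBSDE} therefore have the same $\hat\alpha$, up to a $dt\otimes\PP$-null set. They then have the same $X$, the same $\Gamma$ and the same \cadlag{} process $Y$. By uniqueness of the Kunita--Watanabe decomposition, they also have the same $(Z^0,Z,M)$. \qed

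\section{Proof of Lemma \ref{lem:cont}}\label{app:B}

We use the classical approximation of stochastic integrals by finite sums, a version of which also appears in \cite[Appendix B]{CFFL}. For $h\in L^2([0,T])$, let $P_mh$ vanish on the first interval of the grid $D_m$ and equal, on each later interval, the mean of $h$ over the preceding one. The operator $P_m$ is a linear contraction of $L^2([0,T])$. We have $P_mh\to h$ in $L^2([0,T])$ for continuous $h$, and hence for all $h$ by density.

Let $(\sigma,w)$ be either $(\sigma^{p,0},B)$ or $(\sigma^p,W^p)$. Put $H_s:=\sigma(s,Y^0_s)$, so that $|H|\le L(1+K)$, and write $\|\cdot\|$ for the norm of $L^2(dt\otimes\PP)$. By bounded convergence, $\|H-P_mH\|\to0$. The process $P_mH$ is an adapted step process, and $\int_0^tP_mH\,dw$ is a finite sum of time averages of $H$ multiplied by increments of $w$.

(i) These sums are fixed measurable functions of $(U,Y)$, and they converge in $L^2$ to $\int_0^tH\,dw$. Hence the law of $(U,Y)$ determines the law of $(U,Y,X^I,X^S)$. The process $\Gamma$ is a measurable function of the latter.

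(ii) Define $H^n$ and $w^n$ from $(U^n,Y^n)$ in the same way. By continuity of $\sigma(s,\cdot)$ and bounded convergence, $\|H^n-H\|\to0$. Moreover, $w^n_t\to w_t$ in probability for a dense set of times, and so for all times, because $\E[|w^n_t-w^n_s|^2]=|t-s|$. For fixed $m$ and $t$, the finite sums therefore converge:
\[
\int_0^tP_mH^n\,dw^n\longrightarrow\int_0^tP_mH\,dw\qquad\text{in probability.}
\]
By the It\^o isometry and the contraction property,
\[
\Big\|\int_0^t(H^n-P_mH^n)\,dw^n\Big\|_{L^2}+\Big\|\int_0^t(H-P_mH)\,dw\Big\|_{L^2}\le2\|H^n-H\|+2\|H-P_mH\|.
\]
Letting $n\to\infty$ and then $m\to\infty$, we obtain $\int_0^tH^n\,dw^n\to\int_0^tH\,dw$ in probability. The initial positions converge by hypothesis, and the drift integrals converge by bounded convergence. Hence $X^{p,n}_t\to X^p_t$ in probability for every $t$.

Finally, $\E[\sup_t|\Gamma^{p,n}_t-\Gamma^p_t|]$ is at most
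\[
\E\big|\partial_xg^p(X^{p,n}_T,\chi^{p,n}_T)-\partial_xg^p(X^p_T,\chi^p_T)\big|+\int_0^T\E\big|\partial_x\bar f^p(s,X^{p,n}_s,\chi^{p,n}_s)-\partial_x\bar f^p(s,X^p_s,\chi^p_s)\big|\,ds .
\]
We have $\chi^{p,n}_s\to\chi^p_s$ in probability for $s=T$ and for almost every $s$. Both terms thus tend to $0$, by Assumption \ref{ass:coeff}(3) and bounded convergence. The claim for $\Gamma^0$ follows by linearity. \qed

\end{document}
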